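\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ctn}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\sigma}
\newcommand{\bsm}{\overline{\sigma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\tsr}{\operatorname{tsr}}
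\newcommand{\Mi}{M_{\infty}}
\newcommand{\CGAa}{C^*(G,A,\af)}
\newcommand{\andeqn}{\qquad\mbox{and}\qquad}

\title[Radius of comparison and arbitrary finite group actions]{The radius of comparison of the crossed product by an arbitrary action of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 19K14, 46L80.}

\begin{document}

\begin{abstract}
Let $A$ be an infinite-dimensional stably finite simple unital C*-algebra and let $\af$ be any action of a finite group $G$ on~$A$. We prove that
\[
\frac{\rc(A)}{\card(G)} \leq \rc\big(\CGAa\big) \leq \rc(A) \leq \rc(A^{\af}).
\]
It follows that $\rc(\CGAa)=\rc(A)$ when $\af$ is tracially strictly approximately inner, which answers a question of Asadi-Vasfi, and that $\rc(\CGAa)=\rc(A)/\card(G)$ and $\rc(A^{\af})=\rc(A)$ when $\af$ has the weak tracial Rokhlin property. For every finite group, every pair of finite values of $\rc(A)$ and $\rc(\CGAa)$ allowed by these inequalities comes from a pointwise outer action on a simple AH~algebra. The inequalities are deduced from a theorem on inclusions of finite index. The main step is to show that, in a unital C*-algebra with finite stable rank and no finite-dimensional representations, quasitraces determine Cuntz comparison up to an error of uniformly small rank.
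\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec_Intro}

Positive elements of a C*-algebra are compared by the relation introduced by Cuntz in~\cite{Cun78}, and their sizes are measured by the ranks coming from quasitraces. The radius of comparison $\rc(A)$, defined by Toms in~\cite{Tom06}, records how large a gap between ranks is needed to force comparison. It vanishes for the stably finite classifiable algebras, and for $C(X)$ it behaves like half the dimension of~$X$. A finite covering space has the same dimension as its base. One therefore expects a finite group action to change the radius of comparison only within narrow limits. We determine these limits.

Let $A$ be an infinite-dimensional stably finite simple unital C*-algebra and let $\af\colon G\to\Aut(A)$ be an action of a finite group. Two classes of actions have been studied. If $\af$ has the weak tracial Rokhlin property, then Asadi-Vasfi, Golestani, and Phillips proved in Section~4 of~\cite{AGP21} that
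\begin{equation}\label{Eq_AGP}
\rc(A^{\af})\leq\rc(A) \andeqn \rc\big(\CGAa\big)\leq\frac{\rc(A)}{\card(G)}.
\end{equation}
If $\af$ is tracially strictly approximately inner, then Asadi-Vasfi proved in Theorem~4.12 of~\cite{AV20} that
\begin{equation}\label{Eq_AV}
\rc(A)\leq\rc\big(\CGAa\big),
\end{equation}
and that $\rc(\CGAa)\leq\rc(A^{\af})$ if, in addition, the crossed product is simple. The inequality~(\ref{Eq_AV}) was extended to weakly tracially strictly approximately inner actions in~\cite{AV23}. The reverse of~(\ref{Eq_AGP}) is left open in~\cite{AGP21}, the reverse of~(\ref{Eq_AV}) is Question~6.1 of~\cite{AV20}, and the recent paper~\cite{AP26} has the same one-sided estimates. In the introduction to~\cite{AHS25} it is asked whether a pointwise outer action of an amenable group can ever increase the radius of comparison.

We prove all the reverse inequalities, and we need no hypothesis on the action to do so. Theorem~\ref{T_Main} states that, for every~$\af$,
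\begin{equation}\label{Eq_Main}
\frac{\rc(A)}{\card(G)} \leq \rc\big(\CGAa\big) \leq \rc(A) \leq \rc(A^{\af}).
\end{equation}
Consequently (\ref{Eq_AGP}) and~(\ref{Eq_AV}) are equalities (Theorems~\ref{T_Inner} and~\ref{T_Rokhlin}), and the question in~\cite{AHS25} has a negative answer for finite groups. Nothing further relates $\rc(A)$ and $\rc(\CGAa)$: for every finite group and every pair of finite values permitted by~(\ref{Eq_Main}), Theorem~\ref{T_Range} gives a pointwise outer action on a simple unital AH~algebra with stable rank one which realizes that pair.

The group plays a small part in the proof. Let $A$ be any stably finite unital C*-algebra with no finite-dimensional representations, and let $A\subseteq B$ be a unital inclusion of finite Watatani index, with a quasi-basis of $m$ elements. We show in Theorem~\ref{T_Index} that
\[
\frac{\rc(A)}{m}\leq\rc(B)\leq\rc(A).
\]
We do not assume simplicity, separability, or exactness, and we assume nothing about the simplex of quasitraces. Quasitraces need not be traces~\cite{OAI26b}, and we work with quasitraces throughout.

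The proofs of (\ref{Eq_AGP}) and~(\ref{Eq_AV}) use approximate homomorphisms to move a comparison from a larger algebra to a smaller one. We have to go in the other direction, and we do so through the topological stable rank. If $\rc(A)$ is finite, then $B$ has finite stable rank. Our main technical result, Theorem~\ref{T_Tracial}, concerns a unital C*-algebra $D$ with finite stable rank and no finite-dimensional representations. It says that if $d_\tau(a)\leq d_\tau(b)$ for all $\tau\in\QT(D)$, then for all $\ep,\theta>0$ there is a positive element $s$ such that
\[
(a-\ep)_+\precsim b\oplus s \andeqn \sup_{\tau\in\QT(D)}d_\tau(s)<\theta .
\]
We apply this in~$B$. The Pimsner--Popa inequality moves the error $s$ into~$A$, and comparison in $A$ then absorbs it.

Several earlier results and ideas are close to parts of this argument. Fu proved in~\cite{Fu25} that separable simple C*-algebras of stable rank one have tracial approximate oscillation zero. Theorem~\ref{T_Tracial} is in the same spirit, for arbitrary finite stable rank. Bell, in Section~2 of~\cite{Bel26}, transfers strict comparison with respect to a single trace along an expectation of finite index, and the last step of our proof uses the index in a similar way. For separable simple nuclear algebras, the passage of strict comparison to the crossed product can be obtained from the recent solution of the Toms--Winter conjecture \cite{OAI26a, EHSSTW26, Thi26} together with equivariant $\mathcal{Z}$-stability~\cite{Gar26}. The rearrangement of matrix entries in Lemma~\ref{L_Rearrange} was suggested by Rieffel's computation of the stable rank of matrix algebras~\cite{Rie83}. Our proofs do not depend on any of these results.

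Section~\ref{Sec_Prelim} fixes notation. Section~\ref{Sec_Local} treats division and comparison near one quasitrace, and Section~\ref{Sec_Rank} uses finite stable rank to pass from these local statements to uniform ones. Inclusions are considered in Section~\ref{Sec_Index} and group actions in Section~\ref{Sec_Groups}. The examples are in Section~\ref{Sec_Example}, and Section~\ref{Sec_Open} lists some questions which remain.

\section{Preliminaries}\label{Sec_Prelim}

This section contains the standard facts we need about Cuntz comparison, ranks, and the radius of comparison.

\begin{ntn}
Let $A$ be a unital C*-algebra. We write $M_{n,m}(A)$ for the $n\times m$ matrices over~$A$, and $\Mi(A)=\bigcup_n M_n(A)$. The direct sum of $n$ copies of $a$ is $a\otimes 1_n$. For a matrix $x$ we set $|x|=(x^*x)^{1/2}$, and if $x$ is selfadjoint then $x_+$ is its positive part. For $a,b\in\Mi(A)_+$ we write $a\precsim_A b$, or $a\precsim b$, if $v_j^*bv_j\to a$ for some sequence $(v_j)$ in $\Mi(A)$. We write $a\sim b$ if $a\precsim b$ and $b\precsim a$. Representations are understood to be nonzero.
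\end{ntn}

The first four parts of the next lemma are well known; see \cite{Ror92, KR00, APT11}. The last part follows from $x_+^3=x_+xx_+\leq x_+bx_+$.

\begin{lem}\label{L_Cuntz}
Let $A$ be a unital C*-algebra and let $a,b\in\Mi(A)_+$.
\begin{enumerate}
\item\label{C_her} If $a\in\overline{b\Mi(A)b}$ then $a\precsim b$. For every matrix $x$ and every $t\geq0$, we have $(|x|-t)_+\sim(|x^*|-t)_+$.
\item\label{C_sum} We have $a+b\precsim a\oplus b$, with equivalence if $ab=0$.
\item\label{C_close} If $\|a-b\|<\ep$ then $(a-\ep)_+\precsim b$.
\item\label{C_Ror} We have $a\precsim b$ if and only if $(a-\ep)_+\precsim b$ for all $\ep>0$. In this case, if $a\in M_m(A)$ and $b\in M_n(A)$, then for every $\ep>0$ there are $\dt>0$ and $v\in\overline{(b-\dt)_+M_{n,m}(A)}$ with $v^*v=(a-\ep)_+$. In particular, $(a-\ep)_+\precsim(b-\dt)_+$. If $a$ is a projection, one can require $v^*v=a$ instead.
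\item\label{C_order} If $x$ is selfadjoint and $x\leq b$, then $x_+\precsim b$.
\end{enumerate}
\end{lem}

\begin{ntn}
Quasitrace means $2$-quasitrace, as in \cite{BH82, Hag14}. The normalized quasitraces on $A$ form a compact convex set $\QT(A)$, which is nonempty if $A$ is stably finite. We extend quasitraces to $\Mi(A)$ without normalizing. For any rectangular matrix $x$ over~$A$, its \emph{rank} at $\tau\in\QT(A)$ is
\[
d_\tau(x)=\lim_{n\to\infty}\tau\big((x^*x)^{1/n}\big).
\]
\end{ntn}

For positive $x$ this is the usual dimension function. We use the following without comment. The function $\tau\mapsto d_\tau(x)$ is affine and lower semicontinuous. Ranks are additive on direct sums and respect Cuntz subequivalence, and $d_\tau(a)=\sup_{\ep>0}d_\tau((a-\ep)_+)$ for $a\geq0$. Finally,
\[
d_\tau(x^*)=d_\tau(x),\qquad d_\tau(xy)\leq\min\big(d_\tau(x),d_\tau(y)\big),\qquad d_\tau(x+y)\leq d_\tau(x)+d_\tau(y).
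\]

\begin{lem}\label{L_Rank}
Let $A$ be a unital C*-algebra, let $a\in M_n(A)_+$, and let $x\in M_n(A)$.
\begin{enumerate}
\item\label{R_usc} If $\sm\in\QT(A)$, $d_\sm(a)<\theta$, and $\ep>0$, then $d_\tau((a-\ep)_+)<\theta$ for all $\tau$ in a neighborhood of~$\sm$.
\item\label{R_pert} Let $t>0$. If $y\in M_n(A)$ has small enough norm, then $d_\tau(x+y)\geq d_\tau((|x|-t)_+)$ for all $\tau\in\QT(A)$.
\item\label{R_Dini} Let $S\subseteq\QT(A)$ be compact and let $f\colon S\to\mathbb{R}$ be continuous. If $d_\tau(x)>f(\tau)$ for all $\tau\in S$, then there is $t>0$ such that $d_\tau((|x|-t)_+)>f(\tau)$ for all $\tau\in S$. The set of such $x$ is open in $M_n(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{R_usc}), put $g(\lambda)=\min(1,\lambda/\ep)$. Then $d_\tau((a-\ep)_+)\leq\tau(g(a))\leq d_\tau(a)$, and the middle term is continuous in~$\tau$. Part~(\ref{R_pert}) follows from Lemma~\ref{L_Cuntz}(\ref{C_close}), since $(|x|-t)_+\sim(x^*x-t^2)_+$. For~(\ref{R_Dini}), the open sets $\{\tau\in S\colon d_\tau((|x|-t)_+)>f(\tau)\}$ increase to $S$ as $t\downarrow0$, so one of them equals~$S$. Openness now follows from~(\ref{R_pert}).
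\end{proof}

The next two definitions are from \cite{Tom06} and~\cite{Rie83} respectively.

\begin{dfn}
Let $A$ be a stably finite unital C*-algebra and let $r\in[0,\infty)$. Then $A$ has \emph{$r$-comparison} if $a\precsim_A b$ whenever $a,b\in\Mi(A)_+$ satisfy $d_\tau(a)+r<d_\tau(b)$ for all $\tau\in\QT(A)$. The \emph{radius of comparison} $\rc(A)\in[0,\infty]$ is the infimum of these numbers~$r$.
\end{dfn}

\begin{dfn}
The \emph{topological stable rank} $\tsr(A)$ of a unital C*-algebra $A$ is the least $N\in\N$ for which the tuples $(a_1,\ldots,a_N)$ with $Aa_1+\cdots+Aa_N=A$ are dense in~$A^N$. It is $\infty$ if there is no such~$N$.
\end{dfn}

\section{Comparison near a single quasitrace}\label{Sec_Local}

In this section we show that, near one given quasitrace, we can divide the unit and compare positive elements up to small errors in rank. Both statements are lifted from an AW*-algebra, by a method which goes back to~\cite{BH82}.

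\begin{ntn}\label{N_AW}
Let $D$ be a unital C*-algebra, let $\sm\in\QT(D)$, and let $\omega$ be a free ultrafilter on~$\N$. By Proposition~4.2 of~\cite{Hag14}, the sequences $(x_j)$ with $\lim_\omega\sm(x_j^*x_j)=0$ form a closed ideal in $l^\infty(\N,D)$, the quotient $\cM$ is a finite AW*-algebra, and $\bsm([(x_j)])=\lim_\omega\sm(x_j)$ defines a normalized quasitrace on~$\cM$. Let $\iota\colon D\to\cM$ be the unital homomorphism given by constant sequences.
\end{ntn}

We use the following facts about a finite AW*-algebra~$\cM$, for which see~\cite{Ber72}. Every positive element has a support projection. For projections $p$ and~$q$ there is a central projection $z$ such that $zq$ is Murray--von Neumann subequivalent to $zp$ and $(1-z)p$ is subequivalent to $(1-z)q$. Finally, either $\cM$ has a direct summand of the form $C(X,M_k)$, or $\cM$ has type~$\mathrm{II}_1$. In the second case, for every $L\in\N$ the unit is a sum of $L$ equivalent orthogonal projections.

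\begin{lem}\label{L_Lift}
Adopt Notation~\ref{N_AW}.
\begin{enumerate}
\item\label{Lift_p} Every projection $e\in\cM$ has a lift $(e_j)$ consisting of positive elements such that $\lim_\omega d_\sm(e_j)\leq\bsm(e)$.
\item\label{Lift_i} Let $(a_j)$ and $(b_j)$ be bounded sequences of selfadjoint elements whose images $a,b\in\cM$ satisfy $\|a-b\|<\ep$. Then there are $y_j\in D_+$ such that $a_j-\ep\leq b_j+y_j$ and $\lim_\omega d_\sm(y_j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{Lift_p}), lift $e$ to positive contractions $c_j$ and put $e_j=(2c_j-1)_+$. With $g(\lambda)=\min(1,2\lambda)$, we have $d_\sm(e_j)\leq\sm(g(c_j))$, and $(g(c_j))$ lifts $g(e)=e$.

For~(\ref{Lift_i}), put $y_j=(a_j-b_j-\ep)_+$. Choose a continuous $g\colon\mathbb{R}\to[0,1]$ which is $0$ on $(-\infty,\|a-b\|]$ and $1$ on $[\ep,\infty)$. Then $d_\sm(y_j)\leq\sm(g(a_j-b_j))$, and $(g(a_j-b_j))$ lifts $g(a-b)=0$.
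\end{proof}

\begin{lem}\label{L_Divide}
Let $D$ be a unital C*-algebra with no finite-dimensional representations. Let $\sm\in\QT(D)$, $L\in\N$, and $\theta>0$. Then there is $w\in D_+$ such that $1\precsim w\otimes1_L$ and such that $d_\tau(w)<\frac1L+\theta$ for all $\tau$ in a neighborhood of~$\sm$.
\end{lem}

\begin{proof}
Adopt Notation~\ref{N_AW}. A summand $C(X,M_k)$ of $\cM$ would give a finite-dimensional representation of~$D$, so $\cM$ has type~$\mathrm{II}_1$. Hence there are a projection $e\in\cM$ with $\bsm(e)=1/L$ and elements $v_1=1,v_2,\ldots,v_L\in\cM$ such that $\sum_l v_l^*ev_l=1$. Lift $e$ as in Lemma~\ref{L_Lift}(\ref{Lift_p}), and lift $v_l$ to $(v_{l,j})_j$, with $v_{1,j}=1$. By Lemma~\ref{L_Lift}(\ref{Lift_i}), there are an index $j$ and $y\in D_+$ such that
\[
\frac12\leq\sum_{l=1}^L v_{l,j}^*e_jv_{l,j}+y \andeqn d_\sm(e_j)+d_\sm(y)<\frac1L+\theta .
\]
Put $w_0=e_j+y$. Since $v_{1,j}=1$, we get $\frac12\leq\sum_l v_{l,j}^*w_0v_{l,j}$, so $1\precsim w_0\otimes1_L$. By Lemma~\ref{L_Cuntz}(\ref{C_Ror}) and Lemma~\ref{L_Rank}(\ref{R_usc}), we can take $w=(w_0-\dt)_+$ for a small $\dt>0$.
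\end{proof}

The next lemma is a variant of Edwards' condition for quasitraces~\cite{APRT21}. We prove it in the form we need. The function $h$ is not required to be continuous.

\begin{lem}\label{L_Compare}
Let $D$ be a unital C*-algebra, let $a,b\in\Mi(D)_+$, and let $h\colon\QT(D)\to[0,\infty)$ be an affine function such that $d_\tau(a)\leq d_\tau(b)+h(\tau)$ for all $\tau\in\QT(D)$. Let $\sm\in\QT(D)$, $\theta>h(\sm)$, and $\ep>0$. Then there is $y\in\Mi(D)_+$ such that $(a-\ep)_+\precsim b\oplus y$ and such that $d_\tau(y)<\theta$ for all $\tau$ in a neighborhood of~$\sm$.
\end{lem}

\begin{proof}
Replacing $D$ by a matrix algebra and rescaling, we may assume that $a,b\in D$ and $\|b\|\leq1$. Put $a'=(a-\ep/4)_+$. Choose $\dt>0$ so small that, with $b'=(b-\dt)_+$, the nonnegative affine function
\[
h'(\tau)=h(\tau)+d_\tau(b)-d_\tau(b')
\]
satisfies $h'(\sm)<\theta$. We have $d_\tau(a)\leq d_\tau(b')+h'(\tau)$ for all~$\tau$.

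Adopt Notation~\ref{N_AW}, and let $p$ and $q$ be the support projections of $\iota(a')$ and~$\iota(b')$. With $g(\lambda)=\min(1,4\lambda/\ep)$, we have $g(a)a'=a'$, so $\iota(g(a))p=p$. The same argument shows that $q\precsim\iota(b)$.

We claim that every central projection $z\in\cM$ satisfies
\begin{equation}\label{Eq_central}
\bsm(zp)-\bsm(zq)\leq h'(\sm).
\end{equation}
This is clear if $\bsm(z)=0$. Otherwise, the formula $\rho(x)=\bsm(z\iota(x))/\bsm(z)$ defines $\rho\in\QT(D)$, and $\sm=\bsm(z)\rho+(1-\bsm(z))\rho'$ for some $\rho'\in\QT(D)$. Since $h'$ is affine and nonnegative, $\bsm(z)h'(\rho)\leq h'(\sm)$. The inequalities $p\leq\iota(g(a))$ and $q\geq\iota(b')^{1/n}$, each of which is between commuting elements, give
\[
\bsm(zp)\leq\bsm(z)d_\rho(a) \andeqn \bsm(zq)\geq\bsm(z)d_\rho(b').
\]
The claim follows.

Choose a central projection $z$ such that $zq$ is subequivalent to $zp$ and $(1-z)p$ is subequivalent to $(1-z)q$. Choose a projection $e\leq zp$ such that $zp-e$ is equivalent to~$zq$. Then $p-e$ is subequivalent to~$q$, and $\bsm(e)<\theta$ by~(\ref{Eq_central}). Thus $\iota(a')\precsim p\precsim\iota(b)\oplus e$ in~$\cM$. So there are $v,w\in\cM$ with
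\[
\|\iota(a')-v^*\iota(b)v-w^*ew\|<\frac{\ep}{4}.
\]
Lift $v$ and $w$ to bounded sequences and apply both parts of Lemma~\ref{L_Lift}. For a suitable index $j$ we get
\[
a'-\frac{\ep}{4}\leq v_j^*bv_j+w_j^*e_jw_j+y_j \andeqn d_\sm(e_j\oplus y_j)<\theta .
\]
With $y'=e_j\oplus y_j$, Lemma~\ref{L_Cuntz}(\ref{C_order}) gives $(a-\ep/2)_+\precsim b\oplus y'$. By Lemma~\ref{L_Cuntz}(\ref{C_Ror}) and Lemma~\ref{L_Rank}(\ref{R_usc}), we can take $y=(y'-\dt')_+$ for a small $\dt'>0$.
\end{proof}

\section{Finite stable rank and elements of maximal rank}\label{Sec_Rank}

In this section we prove that, under a stable rank hypothesis, a generic element of $\overline{bM_n(D)a}$ has essentially the largest possible rank at all quasitraces at once.

The stable rank is used only in the following lemma. An $M\times M$ array of small blocks has total size proportional to $M$ but contains $M^2$ blocks. For large $M$ these blocks can therefore be rearranged into a column long enough for the stable rank to apply.

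\begin{lem}\label{L_Rearrange}
Let $D$ be a unital C*-algebra with $\tsr(D)=N<\infty$, and let $L,M\in\N$ satisfy $M^2\geq NL$. Let $w\in D_+$ and $a,b\in M_n(D)_+$ satisfy
\[
1\precsim w\otimes1_L,\qquad w\otimes1_M\precsim a, \andeqn w\otimes1_M\precsim b .
\]
Then for every $x\in M_n(D)$ there are elements $y\in\overline{bM_n(D)a}$, of arbitrarily small norm, such that
\[
d_\tau(x+y)\geq\frac{1}{NL^2}\qquad\mbox{for all }\tau\in\QT(D).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{L_Cuntz}(\ref{C_Ror}) there are $\dt>0$ and, with $w'=(w-\dt)_+$, elements $s_1,\ldots,s_L\in\overline{w'D}$ such that $\sum_l s_l^*s_l=1$. In particular, $d_\tau(w')\geq1/L$ for all~$\tau$. The same lemma gives matrices $V\in\overline{aM_{n,M}(D)}$ and $U\in\overline{bM_{n,M}(D)}$ with $V^*V=U^*U=(w-\dt/2)_+\otimes1_M$. Choose a continuous function $g\geq0$ with $g(\lambda)=(\lambda-\dt/2)^{-1/2}$ for $\lambda\geq\dt$, and put $e=g(w)^2(w-\dt/2)_+$. Then $ew'=w'$, so $es_l=s_l$. The columns $v_1,\ldots,v_M$ of $V(g(w)\otimes1_M)$ and the columns $u_1,\ldots,u_M$ of $U(g(w)\otimes1_M)$ satisfy
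\[
v_i^*v_j=u_i^*u_j=\begin{cases}e & i=j\\ 0 & i\neq j.\end{cases}
\]

Fix an injective map $(k,l)\mapsto(i(k,l),j(k,l))$ from $\{1,\ldots,N\}\times\{1,\ldots,L\}$ to $\{1,\ldots,M\}^2$. Define bounded linear maps $\Lambda_1,\ldots,\Lambda_N\colon M_n(D)\to D$ and $\Phi\colon D^N\to\overline{bM_n(D)a}$ by
\[
\Lambda_k(x)=\sum_{l=1}^L s_l^*u_{i(k,l)}^*\,x\,v_{j(k,l)}
\andeqn
\Phi(c)=\sum_{k=1}^N\sum_{l=1}^L u_{i(k,l)}s_l\,c_k\,v_{j(k,l)}^* .
\]
By injectivity,
\[
\Lambda_k(\Phi(c))=\sum_{l=1}^L s_l^*es_l\,c_ke=c_ke .
\]

Since $\tsr(D)=N$, there are $c\in D^N$ of arbitrarily small norm and $t_1,\ldots,t_N\in D$ such that $\sum_k t_k(\Lambda_k(x)+c_k)=1$. Put $y=\Phi(c)$. Multiplying on the right by $w'$ and using $ew'=w'$, we get
\[
w'=\sum_{k=1}^N t_k\Lambda_k(x+y)w' .
\]
The right hand side is a sum of $NL$ products, each having $x+y$ as a factor. Therefore $1/L\leq d_\tau(w')\leq NL\,d_\tau(x+y)$.
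\end{proof}

The results of Section~\ref{Sec_Local} supply the hypotheses of this lemma only locally. However, a lower bound on rank is an open condition, so finitely many local conclusions can be obtained at the same time. It is essential below that $\kappa$ does not depend on $a$, $b$, or~$h$.

\begin{prp}\label{P_Gain}
Let $D$ be a unital C*-algebra with $\tsr(D)<\infty$ and with no finite-dimensional representations. For every $\mu>0$ there is $\kappa>0$ with the following property. Let $a,b\in M_n(D)_+$, and let $h\colon\QT(D)\to[0,\infty)$ be a lower semicontinuous affine function such that
\[
d_\tau(a)+h(\tau)\geq\mu \andeqn d_\tau(b)+h(\tau)\geq\mu
\]
for all $\tau\in\QT(D)$. Then for every $x\in M_n(D)$ there are elements $y\in\overline{bM_n(D)a}$, of arbitrarily small norm, such that $d_\tau(x+y)>\kappa$ whenever $h(\tau)\leq\kappa$.
\end{prp}

\begin{proof}
Put $N=\tsr(D)$, choose an integer $q\geq1/\mu$, and set
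\[
M=Nq,\qquad L=Nq^2, \andeqn \kappa=\frac{1}{5NL^2}.
\]
Then $M^2=NL$ and $M/L\leq\mu$. Let $a$, $b$, $h$, and $x$ be given, and put $X=\overline{bM_n(D)a}$. For compact $U\subseteq\QT(D)$, the set
\[
O(U)=\{y\in X\colon d_\tau(x+y)>\kappa\mbox{ for all }\tau\in U\}
\]
is open in $X$ by Lemma~\ref{L_Rank}(\ref{R_Dini}). The set $S=\{\tau\colon h(\tau)\leq\kappa\}$ is compact, and a finite intersection of dense open sets is dense. It therefore suffices to show that each $\sm\in S$ has a compact neighborhood $U$ such that $O(U)$ is dense in~$X$.

Fix $\sm\in S$. By Lemma~\ref{L_Divide}, there is $w_0\in D_+$ with $1\precsim w_0\otimes1_L$ and $d_\sm(w_0)<1/L+\kappa/M$. The affine function
\[
h_1(\tau)=h(\tau)+M\Big(d_\tau(w_0)-\frac1L\Big)
\]
is nonnegative, and $h_1(\sm)<2\kappa$. Moreover,
\[
d_\tau(w_0\otimes1_M)\leq\mu-h(\tau)+h_1(\tau)\leq\min\big(d_\tau(a),d_\tau(b)\big)+h_1(\tau).
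\]
Choose $\dt>0$ such that $w=(w_0-\dt)_+$ still satisfies $1\precsim w\otimes1_L$. Two applications of Lemma~\ref{L_Compare} give $a_1,b_1\in M_m(D)_+$, for some~$m$, and a compact neighborhood $U$ of $\sm$ such that
\[
w\otimes1_M\precsim a\oplus a_1 \andeqn w\otimes1_M\precsim b\oplus b_1,
\]
and such that $d_\tau(a_1)<2\kappa$ and $d_\tau(b_1)<2\kappa$ for $\tau\in U$.

Let $y_0\in X$. By Lemma~\ref{L_Rearrange}, there is $Y\in\overline{(b\oplus b_1)M_{n+m}(D)(a\oplus a_1)}$, of arbitrarily small norm, such that
\[
d_\tau\big([(x+y_0)\oplus0]+Y\big)\geq5\kappa
\]
for all~$\tau$. The upper left $n\times n$ block $y$ of $Y$ is in~$X$. The last $m$ rows of $Y$ have rank at most $d_\tau(b_1)$, and the upper right block has rank at most $d_\tau(a_1)$. Hence, for $\tau\in U$,
\[
d_\tau(x+y_0+y)\geq5\kappa-d_\tau(a_1)-d_\tau(b_1)>\kappa .
\]
Thus $y_0+y\in O(U)$, and $O(U)$ is dense.
\end{proof}

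In the next proof we increase the rank only at those quasitraces where it is nearly worst. These are the quasitraces at which the function $h$ of Proposition~\ref{P_Gain} is small.

\begin{thm}\label{T_MaxRank}
Let $D$ be a unital C*-algebra with $\tsr(D)<\infty$ and with no finite-dimensional representations. Let $a,b\in M_n(D)_+$, and let $f\colon\QT(D)\to\mathbb{R}$ be a continuous affine function with $f(\tau)\leq\min(d_\tau(a),d_\tau(b))$ for all~$\tau$. Then for every $\theta>0$ the set
\[
\big\{x\in\overline{bM_n(D)a}\colon d_\tau(x)>f(\tau)-\theta\mbox{ for all }\tau\in\QT(D)\big\}
\]
is open and dense in $\overline{bM_n(D)a}$.
\end{thm}

\begin{proof}
Openness is Lemma~\ref{L_Rank}(\ref{R_Dini}). Let $\Omega$ be a nonempty open subset of $X=\overline{bM_n(D)a}$, and put
\[
\mu=\inf_{x\in\Omega}\ \sup_{\tau\in\QT(D)}\big(f(\tau)-d_\tau(x)\big).
\]
We must show that $\mu\leq0$. Suppose that $\mu>0$. Take $\kappa$ as in Proposition~\ref{P_Gain} and put $\eta=\kappa/2$. By the definition of $\mu$ and Lemma~\ref{L_Rank}(\ref{R_Dini}), there are $x\in\Omega$ and $t>0$ such that, for all~$\tau$,
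\begin{equation}\label{Eq_near}
f(\tau)-d_\tau\big((|x|-3t)_+\big)<\mu+\eta .
\end{equation}
Put $\varphi(\lambda)=(\lambda-3t)_+$. Choose continuous functions $\chi,\psi\colon[0,\infty)\to[0,1]$ such that $\chi$ is $1$ on $[0,t]$ and $0$ on $[2t,\infty)$, while $\psi$ is $1$ on $[0,2t]$ and $0$ on $[3t,\infty)$. Define
\[
a_0=\chi(|x|)\,a\,\chi(|x|),\qquad b_0=\chi(|x^*|)\,b\,\chi(|x^*|),\qquad x_0=\psi(|x^*|)\,x\,\psi(|x|),
\]
and
\[
h(\tau)=\mu+\eta-f(\tau)+d_\tau\big((|x|-t)_+\big).
\]
The function $h$ is affine and lower semicontinuous, and it is positive by~(\ref{Eq_near}). Since $|x|\in\overline{aM_n(D)a}$ and $|x^*|\in\overline{bM_n(D)b}$, the elements $a_0$ and $b_0$ lie in these respective subalgebras. So $\overline{b_0M_n(D)a_0}\subseteq X$. Writing $a^{1/2}=a^{1/2}\chi(|x|)+a^{1/2}(1-\chi(|x|))$, we get
\[
f(\tau)\leq d_\tau(a)\leq d_\tau(a_0)+d_\tau\big((|x|-t)_+\big).
\]
Thus $d_\tau(a_0)+h(\tau)\geq\mu$. Similarly, using Lemma~\ref{L_Cuntz}(\ref{C_her}), $d_\tau(b_0)+h(\tau)\geq\mu$.

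Proposition~\ref{P_Gain} gives $y\in\overline{b_0M_n(D)a_0}$ such that $d_\tau(x_0+y)>\kappa$ whenever $h(\tau)\leq\kappa$. By Lemma~\ref{L_Rank}(\ref{R_pert}), we can take $y$ so small that $x+y\in\Omega$ and $d_\tau(x+y)\geq d_\tau((|x|-t)_+)$ for all~$\tau$.

If $h(\tau)>\kappa$, then
\[
f(\tau)-d_\tau(x+y)\leq\mu+\eta-h(\tau)<\mu-\eta .
\]
Suppose instead that $h(\tau)\leq\kappa$. We have $\psi(|x^*|)y\psi(|x|)=y$ and $\varphi(|x^*|)y=y\varphi(|x|)=0$. Also $\varphi\psi=0$, and $g(|x^*|)x=xg(|x|)$ for every continuous function~$g$. Therefore
\[
\begin{pmatrix}\varphi(|x^*|)\\ \psi(|x^*|)\end{pmatrix}
(x+y)
\begin{pmatrix}\varphi(|x|)&\psi(|x|)\end{pmatrix}
=\begin{pmatrix}x\varphi(|x|)^2&0\\0&x_0+y\end{pmatrix}.
\]
It follows that $d_\tau(x+y)>d_\tau((|x|-3t)_+)+\kappa$. By~(\ref{Eq_near}), we again get $f(\tau)-d_\tau(x+y)<\mu-\eta$. This inequality thus holds for all~$\tau$, contradicting the definition of~$\mu$.
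\end{proof}

\begin{thm}\label{T_Tracial}
Let $D$ be a unital C*-algebra with $\tsr(D)<\infty$ and with no finite-dimensional representations. Let $a,b\in M_n(D)_+$ satisfy $d_\tau(a)\leq d_\tau(b)$ for all $\tau\in\QT(D)$. Then:
\begin{enumerate}
\item\label{Tr_a} There is a positive element $c_0\in\overline{aM_n(D)a}$ such that $c_0\precsim b$ and $d_\tau(c_0)=d_\tau(a)$ for all $\tau\in\QT(D)$.
\item\label{Tr_b} For all $\ep,\theta>0$ there are $c,s\in M_n(D)_+$ such that $a\leq c+s+\ep$, $c\precsim b$, and $d_\tau(s)<\theta$ for all $\tau\in\QT(D)$. In particular, $(a-\ep)_+\precsim b\oplus s$.
\end{enumerate}
\end{thm}

\begin{proof}
For~(\ref{Tr_a}), we may assume $\|a\|\leq1$. Apply Theorem~\ref{T_MaxRank} to the functions $f_m(\tau)=\tau(a^{1/m})$. By the Baire category theorem, there is $x\in\overline{bM_n(D)a}$ with $d_\tau(x)>f_m(\tau)-1/m$ for all $m$ and~$\tau$. Take $c_0=x^*x$.

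For~(\ref{Tr_b}), let $c_0$ be as in~(\ref{Tr_a}). For $t>0$ put $k_t=(1-c_0/t)_+$ and $s_t=a^{1/2}k_ta^{1/2}$. The element $s_t$ is Cuntz equivalent to $k_t^{1/2}ak_t^{1/2}$, which is in $\overline{aM_n(D)a}$ and is orthogonal to $(c_0-t)_+$. Hence, for each~$\tau$,
\[
d_\tau(s_t)\leq d_\tau(a)-d_\tau\big((c_0-t)_+\big)\longrightarrow0\qquad\mbox{as }t\downarrow0 .
\]
By Lemma~\ref{L_Rank}(\ref{R_usc}), each point of $\QT(D)$ has a neighborhood on which $d_\tau((s_t-\ep)_+)<\theta$ for some~$t$. If $t'\leq t$ then $s_{t'}\leq s_t$, so $(s_{t'}-\ep)_+\precsim(s_t-\ep)_+$ by Lemma~\ref{L_Cuntz}(\ref{C_order}). By compactness, a single $t$ works on all of $\QT(D)$. Put $s=(s_t-\ep)_+$ and $c=t^{-1}a^{1/2}c_0a^{1/2}$. Then $c\precsim b$, and $1\leq c_0/t+k_t$ gives $a\leq c+s_t\leq c+s+\ep$.
\end{proof}

We also need elements of nearly constant rank. For traces on simple algebras, these are provided by~\cite{Thi26} with no stable rank hypothesis. We need them for quasitraces.

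\begin{cor}\label{C_Const}
Let $D$ be a unital C*-algebra with $\tsr(D)<\infty$ and with no finite-dimensional representations, and let $0\leq r_0<r_1$. Then there is $c\in\Mi(D)_+$ such that $r_0<d_\tau(c)<r_1$ for all $\tau\in\QT(D)$.
\end{cor}

\begin{proof}
Choose $p,L\in\N$ and $\theta>0$ such that $r_0<p(\frac1L-\theta)$ and $p(\frac1L+\theta)<r_1$. By Lemma~\ref{L_Divide} and compactness, there are $w_1,\ldots,w_m\in D_+$ such that $d_\tau(w_j)\geq1/L$ for all $j$ and~$\tau$, and such that for each $\tau$ there is $j$ with $d_\tau(w_j)<1/L+\theta$.

Put $c_1=w_1$. Suppose $j<m$ and $c_j\in D_+$ satisfies $d_\tau(c_j)\geq1/L-(j-1)\theta/m$ for all~$\tau$. Theorem~\ref{T_MaxRank}, applied to a constant function, gives $x\in\overline{w_{j+1}Dc_j}$ with $d_\tau(x)>1/L-j\theta/m$ for all~$\tau$. Put $c_{j+1}=x^*x$, so that $c_{j+1}\precsim c_j$ and $c_{j+1}\precsim w_{j+1}$. At the end of the induction, $c_m\precsim w_j$ for every~$j$. So $|d_\tau(c_m)-1/L|<\theta$ for all~$\tau$, and we take $c=c_m\otimes1_p$.
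\end{proof}

\section{The radius of comparison and inclusions of finite index}\label{Sec_Index}

In this section we bound the radius of comparison of a finite index extension from above and from below. The following definition is from~\cite{Wat90}.

\begin{dfn}
A unital inclusion $A\subseteq B$ of C*-algebras has \emph{finite index} if there are a conditional expectation $E\colon B\to A$ and elements $u_1,\ldots,u_m\in B$, called a \emph{quasi-basis}, such that for all $x\in B$ we have
\[
x=\sum_{j=1}^m u_jE(u_j^*x)=\sum_{j=1}^m E(xu_j)u_j^* .
\]
\end{dfn}

\begin{ntn}\label{N_Index}
For such an inclusion, set $\lambda=\|\sum_j u_ju_j^*\|$. Define $\pi\colon B\to M_m(A)$ and $\xi\in M_{m,1}(A)$ by
\[
\pi(x)=\big(E(u_i^*xu_j)\big)_{i,j=1}^m \andeqn \xi=\big(E(u_j^*)\big)_{j=1}^m .
\]
We apply $E$ and $\pi$ entrywise to matrices over~$B$. The quasi-basis identities show that $\pi$ is a homomorphism, that $\xi^*\pi(x)\xi=E(x)$ for $x\in B$, that $\xi^*\xi=1$, and that $\pi(1)\xi=\xi$.
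\end{ntn}

The first part of the next lemma is the Pimsner--Popa inequality~\cite{PP86}.

\begin{lem}\label{L_Index}
Adopt Notation~\ref{N_Index}, and let $x\in M_n(B)_+$.
\begin{enumerate}
\item\label{I_PP} We have $x\leq\lambda E(x)$.
\item\label{I_rank} If $d_\tau(x)<\theta$ for all $\tau\in\QT(B)$, then $d_\sm(E(x))<m\theta$ for all $\sm\in\QT(A)$.
\item\label{I_fin} If $A$ is stably finite, then so is~$B$. The algebra $A$ has a finite-dimensional representation if and only if $B$ does.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $u_j\otimes1_n$ form a quasi-basis for $M_n(A)\subseteq M_n(B)$, so in~(\ref{I_PP}) we may take $n=1$. Put $y_j=E(u_j^*x^{1/2})$. Then $x^{1/2}=\sum_j u_jy_j$, and therefore
\[
x=\sum_{i,j}y_i^*u_i^*u_jy_j\leq\lambda\sum_j y_j^*y_j=\lambda E(x).
\]

For~(\ref{I_rank}), note that $1\leq\sm(\pi(1))\leq m$. So $\tau=\sm(\pi(1))^{-1}\sm\circ\pi$ is in $\QT(B)$, and $d_\sm(E(x))\leq d_\sm(\pi(x))\leq m\,d_\tau(x)$.

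For~(\ref{I_fin}), the map $\pi$ is injective by~(\ref{I_PP}), which gives the first statement. A finite-dimensional representation of $B$ restricts to one of~$A$. One of $A$ gives one of $B$ by composition with~$\pi$, and this is nonzero because $\xi^*\pi(1)\xi=1$.
\end{proof}

Finite stable rank is known to pass to extensions of finite index~\cite{JOPT09}. We give a direct proof of the statement we need.

\begin{lem}\label{L_tsr}
Let $A\subseteq B$ have finite index, with $A$ stably finite and $\rc(A)<\infty$. Then $\tsr(B)<\infty$. In particular, taking $B=A$, we have $\tsr(A)<\infty$.
\end{lem}

\begin{proof}
Adopt Notation~\ref{N_Index}. Choose $r$ such that $A$ has $r$-comparison, and an integer $N>2m+r$. We first show that the left invertible matrices are dense in $M_{N,m}(A)$. Let $x\in M_{N,m}(A)$ and $\ep>0$, and put $b=(\ep-|x^*|)_+\in M_N(A)$. Since $b+|x^*|\geq\ep$, we have $d_\sm(b)\geq N-m>m+r$ for all $\sm\in\QT(A)$. Hence there is $v\in\overline{bM_{N,m}(A)}$ with $v^*v=1_m$. Put $x_1=g(|x^*|)x$, where $g(t)=(1-\ep/t)_+$ for $t>0$ and $g(0)=0$. Then $\|x-x_1\|\leq\ep$ and $v^*x_1=0$. So $x_1+\ep v$ is within $2\ep$ of $x$ and has the left inverse $\ep^{-1}v^*$.

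Now let $b_1,\ldots,b_N\in B$, and write $b_i=\sum_j x_{i,j}u_j^*$ with $x_{i,j}=E(b_iu_j)$. Approximate $(x_{i,j})$ by a left invertible matrix $(x'_{i,j})$ over~$A$, and put $b_i'=\sum_j x_{i,j}'u_j^*$. The left ideal generated by $b_1',\ldots,b_N'$ contains every $u_j^*$, so it contains $1=\sum_jE(u_j)u_j^*$. Thus $\tsr(B)\leq N$.
\end{proof}

\begin{thm}\label{T_Index}
Let $A$ be a stably finite unital C*-algebra with no finite-dimensional representations. Let $A\subseteq B$ be an inclusion of finite index, with a quasi-basis of $m$ elements. Then
\[
\frac{\rc(A)}{m}\leq\rc(B)\leq\rc(A).
\]
\end{thm}

\begin{proof}
Adopt Notation~\ref{N_Index}. We begin with the second inequality, for which we may assume $\rc(A)<\infty$. By Lemma~\ref{L_Index}(\ref{I_fin}) and Lemma~\ref{L_tsr}, the results of Section~\ref{Sec_Rank} apply to both $A$ and~$B$. Suppose that $A$ has $r_0$-comparison, and let $r>r_0$. We show that $B$ has $r$-comparison.

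Let $a,b\in\Mi(B)_+$ satisfy $d_\tau(a)+r<d_\tau(b)$ for all $\tau\in\QT(B)$. Put $\gamma=(r-r_0)/2$. By Corollary~\ref{C_Const}, there is $e\in\Mi(A)_+$ with $r_0+\gamma<d_\sm(e)<r$ for all $\sm\in\QT(A)$. Choose $n$ such that $a,b,e\in M_n(B)$. By Lemma~\ref{L_Rank}(\ref{R_Dini}), every sufficiently small $\ep>0$ satisfies
\begin{equation}\label{Eq_e}
d_\sm\big((e-\ep)_+\big)>r_0+\gamma\qquad\mbox{for all }\sm\in\QT(A).
\end{equation}
It is enough to prove that $(a-\ep)_+\precsim_Bb$ for each such~$\ep$.

Quasitraces on $B$ restrict to quasitraces on~$A$, so $d_\tau(a\oplus e)\leq d_\tau(b)$ for all $\tau\in\QT(B)$. Theorem~\ref{T_Tracial}(\ref{Tr_b}) gives $c,s\in M_{2n}(B)_+$ such that
\[
a\oplus e\leq c+s+\ep,\qquad c\precsim_Bb, \andeqn d_\tau(s)<\frac{\gamma}{2m}\quad\mbox{for all }\tau\in\QT(B).
\]
Let $s_1,s_2\in M_n(B)_+$ be the diagonal blocks of~$s$. Then $s_i\precsim_Bs$ and $s\leq2(s_1\oplus s_2)$. Put $t_i=2\lambda E(s_i)\in M_n(A)_+$. By Lemma~\ref{L_Index},
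\begin{equation}\label{Eq_t}
s\leq t_1\oplus t_2 \andeqn d_\sm(t_i)<\frac{\gamma}{2}\quad\mbox{for all }\sm\in\QT(A).
\end{equation}
Define
\[
a_1=(a-t_1-\ep)_+\in M_n(B) \andeqn e_1=(e-t_2-\ep)_+\in M_n(A).
\]
Since $(a-t_1-\ep)\oplus(e-t_2-\ep)\leq c$, Lemma~\ref{L_Cuntz}(\ref{C_order}) gives $a_1\oplus e_1\precsim_Bb$. The same lemma, applied to $a-\ep\leq a_1+t_1$ and $e-\ep\leq e_1+t_2$, gives
\[
(a-\ep)_+\precsim_Ba_1\oplus t_1 \andeqn (e-\ep)_+\precsim_Ae_1\oplus t_2 .
\]
By the second of these relations, (\ref{Eq_e}), and~(\ref{Eq_t}), for all $\sm\in\QT(A)$ we have
\[
d_\sm(e_1)>r_0+\frac{\gamma}{2}>r_0+d_\sm(t_1).
\]
Both $e_1$ and $t_1$ are matrices over~$A$, so $t_1\precsim_Ae_1$. Therefore
\[
(a-\ep)_+\precsim_Ba_1\oplus t_1\precsim_Ba_1\oplus e_1\precsim_Bb .
\]
This proves that $\rc(B)\leq\rc(A)$.

For the first inequality, put $C=\pi(1)M_m(A)\pi(1)$ and $p=\xi\xi^*\in C$. The algebra $C$ is Watatani's basic construction, with Jones projection~$p$, and the inclusion $\pi(B)\subseteq C$ has finite index. (See Section~2.3 of~\cite{Wat90}. The element $I=\sum_ju_ju_j^*$ is central and invertible in~$B$, the dual expectation sends $\pi(x)p\pi(y)$ to $\pi(I^{-1}xy)$, and the elements $\pi(u_j)p\pi(I^{1/2})$ form a quasi-basis.) By Lemma~\ref{L_Index}(\ref{I_fin}), the inequality just proved applies to this inclusion. So $\rc(C)\leq\rc(B)$.

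Suppose that $C$ has $r$-comparison. The map $\varphi(x)=\xi x\xi^*$ is an isomorphism from $A$ onto $pCp$. Since $1_C\precsim p\otimes1_m$, for each $\tau\in\QT(C)$ the quasitrace $\tau\circ\varphi$ has total mass $\tau(p)\geq1/m$. Hence, if $a,b\in\Mi(A)_+$ satisfy $d_\sm(a)+mr<d_\sm(b)$ for all $\sm\in\QT(A)$, then $d_\tau(\varphi(a))+r<d_\tau(\varphi(b))$ for all $\tau\in\QT(C)$. Thus $\varphi(a)\precsim_C\varphi(b)$, and cutting down by $p$ gives $a\precsim_Ab$. So $\rc(A)\leq m\rc(C)\leq m\rc(B)$.
\end{proof}

\section{The radius of comparison and actions of finite groups}\label{Sec_Groups}

We now apply Theorem~\ref{T_Index} to crossed products and fixed point algebras. An infinite-dimensional simple unital C*-algebra has no finite-dimensional representations, so the next theorem contains~(\ref{Eq_Main}).

\begin{thm}\label{T_Main}
Let $A$ be a stably finite unital C*-algebra with no finite-dimensional representations, and let $\af\colon G\to\Aut(A)$ be an action of a finite group. Then:
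\begin{enumerate}
\item\label{M_a} $\dfrac{\rc(A)}{\card(G)}\leq\rc\big(\CGAa\big)\leq\rc(A)$.
\item\label{M_b} If $A$ is simple, there is $m\in\N$ such that $\rc(A)\leq\rc(A^{\af})\leq m\rc(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The canonical unitaries $u_g$, for $g\in G$, form a quasi-basis for the standard conditional expectation from $\CGAa$ to~$A$. So (\ref{M_a}) is a case of Theorem~\ref{T_Index}.

For~(\ref{M_b}), the conditional expectation $E=\card(G)^{-1}\sum_g\af_g$ from $A$ to $A^{\af}$ satisfies $x\leq\card(G)E(x)$ for $x\geq0$. By Corollary~3.4 of~\cite{Iz02}, a conditional expectation on a simple unital C*-algebra which satisfies an inequality of this form has a quasi-basis. By Lemma~\ref{L_Index}(\ref{I_fin}), the algebra $A^{\af}$ has no finite-dimensional representations. Now apply Theorem~\ref{T_Index} to $A^{\af}\subseteq A$.
\end{proof}

Recall from Definition~4.2 of~\cite{AV20} that an action $\af$ on an infinite-dimensional simple unital C*-algebra $A$ is \emph{tracially strictly approximately inner} if the following holds. Given a finite set $F\subseteq A$, $\ep>0$, and $x\in A_+$ of norm one, there are a projection $e\in A$ and unitaries $z_g\in eAe$ such that $1-e$ is equivalent to a projection in $\overline{xAx}$, $\|exe\|>1-\ep$, and
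\[
\|ea-ae\|<\ep,\qquad\|\af_g(eae)-z_geaez_g^*\|<\ep,\qquad\|z_gz_h-z_{gh}\|<\ep
\]
for $a\in F$ and $g,h\in G$. For the weak tracial version see~\cite{AV23}. An action on a unital C*-algebra is \emph{strictly approximately inner} if the displayed estimates can always be achieved with $e=1$.

\begin{thm}\label{T_Inner}
Let $\af\colon G\to\Aut(A)$ be an action of a finite group on a stably finite unital C*-algebra. Assume one of the following:
\begin{enumerate}
\item $A$ is simple and infinite-dimensional, and $\af$ is tracially, or weakly tracially, strictly approximately inner.
\item $A$ has no finite-dimensional representations, and $\af$ is strictly approximately inner.
\end{enumerate}
Then $\rc(\CGAa)=\rc(A)$.
\end{thm}

\begin{proof}
The inequality $\rc(A)\leq\rc(\CGAa)$ is Theorem~4.12 of~\cite{AV20} or its extension in~\cite{AV23} in the first case, and Theorem~3.21 of~\cite{AV20} in the second. The reverse inequality is Theorem~\ref{T_Main}(\ref{M_a}).
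\end{proof}

\begin{rmk}
Question~6.1 of~\cite{AV20} is worded for ``tracially approximately inner'' actions. We have read it as referring to the tracially strictly approximately inner actions which are the subject of that paper. The condition on $z_gz_h$ cannot be dropped. Indeed, let $(\Z/2\Z)^2$ act on $A=M_2(A_0)$ by conjugation by the Pauli matrices. Every automorphism in this action is inner, but the crossed product is $M_4(A_0)$, whose radius of comparison is $\rc(A)/2$. This example also appears in~\cite{AP26}.
\end{rmk}

\begin{thm}\label{T_Rokhlin}
Let $A$ be an infinite-dimensional stably finite simple unital C*-algebra, and let $\af\colon G\to\Aut(A)$ be an action of a finite group with the weak tracial Rokhlin property (Definition~3.2 of~\cite{AGP21}). Then
\[
\rc(A^{\af})=\rc(A) \andeqn \rc\big(\CGAa\big)=\frac{\rc(A)}{\card(G)}.
\]
\end{thm}

\begin{proof}
Combine (\ref{Eq_AGP}) with Theorem~\ref{T_Main}.
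\end{proof}

For a stably finite simple unital C*-algebra, the radius of comparison is zero exactly when the algebra has strict comparison, by Proposition~6.3 of~\cite{Tom06}. So the next corollary, which is immediate from Theorem~\ref{T_Main}, includes the permanence of strict comparison under all outer actions of finite groups.

\begin{cor}
Let $\af$ be an action of a finite group $G$ on an infinite-dimensional stably finite simple unital C*-algebra~$A$. If one of $\rc(A)$, $\rc(\CGAa)$, and $\rc(A^{\af})$ is zero, then all three are zero. If one of them is finite, then all three are finite.
\end{cor}

\section{Examples}\label{Sec_Example}

In this section we show that Theorem~\ref{T_Main}(\ref{M_a}) cannot be improved for any group, even for pointwise outer actions on simple AH~algebras.

\begin{thm}\label{T_Range}
Let $G$ be a finite group, and let $r,s\in[0,\infty)$. The following are equivalent:
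\begin{enumerate}
\item\label{Rg_a} $r/\card(G)\leq s\leq r$.
\item\label{Rg_b} There are an infinite-dimensional simple separable unital AH~algebra $A$ with stable rank one and a pointwise outer action $\af\colon G\to\Aut(A)$ such that $\rc(A)=r$ and $\rc(\CGAa)=s$.
\end{enumerate}
\end{thm}

We merge two systems of Villadsen type~\cite{Vil98}. The group acts freely on one and by inner automorphisms on the other. The merging technique comes from~\cite{HP23}, and this use of it comes from~\cite{AHS25}, where the group is~$\Z^d$. For $\Z/2\Z$, examples with $r/2<s<r$ are given in~\cite{AP26}, and examples with $s=r\in(0,1/\card(G))$ are given for all finite groups in~\cite{AV20}.

\begin{ctn}\label{Ctn}
Put $\nu=\card(G)$, and let $0\leq r/\nu\leq s\leq r<\infty$.
\begin{enumerate}
\item For $n\geq1$ put $k_n=4^n\nu$. For $n\geq0$ put $m_n=\prod_{t=1}^nk_t$ and $l_n=\prod_{t=1}^n(k_t+\nu)$. Then $m_n/l_n$ decreases to a limit $\beta>1/2$.
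\item Put $i_n=\lceil rm_n/\beta\rceil$ and $j_n=\lceil sm_n/\beta\rceil$. Then
\[
i_n\leq i_{n+1}\leq k_{n+1}i_n,\qquad\frac{i_n}{l_n}\geq r, \andeqn \lim_{n\to\infty}\frac{i_n}{l_n}=r .
\]
The same holds with $j_n$ and $s$ in place of $i_n$ and~$r$.
\item Put $X_n=(S^2)^{i_n}$, $Y_n=(S^2)^{j_n}$, and $Z_n=(G\times X_n)\amalg Y_n$. Let $G$ act on $Z_n$ by left translation on the factor~$G$ and trivially on~$Y_n$.
\item Embed $X_{n+1}$ in $X_n^{k_{n+1}}$ by appending coordinates equal to a base point of~$S^2$, and embed $Y_{n+1}$ in $Y_n^{k_{n+1}}$ in the same way. The components of these embeddings, together with the identity map of~$G$, give equivariant maps $P_{n,t}\colon Z_{n+1}\to Z_n$ for $t=1,\ldots,k_{n+1}$. The map $P_{n,1}$ is surjective.
\item\label{Ctn_pts} Choose points $z_n\in Z_n$ such that, for every~$n$, the set of points $(P_{n,1}\circ\cdots\circ P_{n'-1,1})(z_{n'})$ with $n'>n$ is dense in~$Z_n$. This is possible by surjectivity.
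\item Let $G$ act on $K_n=\C^{k_n}\oplus l^2(G)$ by the direct sum of the trivial representation and the left regular representation. Let $v^{(n)}$ be the resulting representation on $H_n=K_1\otimes\cdots\otimes K_n$, with $H_0=\C$. Thus $\dim(H_n)=l_n$. Define
\[
A_n=C(Z_n,L(H_n)) \andeqn \af_g^{(n)}(f)(z)=v_g^{(n)}f(g^{-1}z)\big(v_g^{(n)}\big)^* .
\]
\item Using the standard matrix units of $L(K_{n+1})$, define $\Gamma_{n+1,n}\colon A_n\to A_{n+1}$ by
\[
\Gamma_{n+1,n}(f)(z)=\sum_{t=1}^{k_{n+1}}f(P_{n,t}(z))\otimes e_{t,t}+\sum_{h\in G}f(hz_n)\otimes e_{h,h}.
\]
This is an injective unital homomorphism. It is equivariant because each $P_{n,t}$ is equivariant and $g$ carries $e_{h,h}$ to $e_{gh,gh}$. Let $\Gamma_{n',n}$ denote the composite maps, and put $A=\varinjlim A_n$ and $\af=\varinjlim\af^{(n)}$.
\end{enumerate}
\end{ctn}

\begin{lem}\label{L_Simple}
The algebra $A$ of Construction~\ref{Ctn} is simple and has stable rank one, and $\af$ is pointwise outer.
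\end{lem}

\begin{proof}
Let $f\in A_n$ be nonzero. By Construction~\ref{Ctn}(\ref{Ctn_pts}), there is $n'>n$ with $\Gamma_{n',n}(f)(z_{n'})\neq0$. Then $\Gamma_{n'+1,n}(f)$ vanishes nowhere, so it is full. Hence $A$ is simple. The maps are diagonal, so $A$ has stable rank one by Theorem~4.1 of~\cite{EHT09}.

Let $q\in A_0$ be the characteristic function of $\{1\}\times X_0$, and let $g\neq1$. On $\{1\}\times X_n$, the projection $\Gamma_{n,0}(q)$ has rank at least $m_n>l_n/2$, and the image of $\af_g^{(0)}(q)$ is orthogonal to it. So $q$ and $\af_g(q)$ are not equivalent in any~$A_n$, hence not in~$A$. Thus $\af_g$ is outer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Range}]
That (\ref{Rg_b}) implies~(\ref{Rg_a}) is part of Theorem~\ref{T_Main}. For the converse we use Construction~\ref{Ctn}. Put $B_n=C^*(G,A_n,\af^{(n)})$ and $B=\CGAa=\varinjlim B_n$. The algebra $B$ is simple by Lemma~\ref{L_Simple} and Theorem~3.1 of~\cite{Ks81}.

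We first prove the upper bounds. We have
\[
B_n\cong C(X_n,M_{\nu l_n})\oplus\big(C(Y_n,M_{l_n})\otimes C^*(G)\big).
\]
We use three known facts. First, $\rc(C(X,M_l))\leq\dim(X)/(2l)$; see \cite{BRTTW12, EN13}. Second, the radius of comparison of a finite direct sum is the maximum over the summands (Proposition~6.2 of~\cite{Tom06}). Third, $\rc(\varinjlim C_n)\leq\liminf_n\rc(C_n)$ for unital systems with injective maps in which all quotients of the algebras are stably finite (Propositions 3.2.3 and~3.2.4 of~\cite{BRTTW12}). These give
\[
\rc(A)\leq\lim_{n\to\infty}\frac{\max(i_n,j_n)}{l_n}=r
\andeqn
\rc(B)\leq\lim_{n\to\infty}\max\Big(\frac{i_n}{\nu l_n},\frac{j_n}{l_n}\Big)=s .
\]

For the lower bounds, define a projection $p\in\Mi(A_0)$ of constant rank $i_0$ as follows. On each copy of~$X_0$, it is the direct sum of the pullbacks of the Bott projection by the $i_0$ coordinate maps. On~$Y_0$, it is the direct sum of the $j_0$ corresponding pullbacks and a constant projection of rank $i_0-j_0$. Then $p_n=\Gamma_{n,0}(p)$ has constant rank $i_0l_n$. By induction, $p_n|_{Y_n}$ is equivalent to the direct sum of a constant projection and the pullbacks of the Bott projection by the $j_n$ coordinate maps, each occurring once. Let $c_1,\ldots,c_{j_n}\in H^2(Y_n;\Z)$ be the first Chern classes of these pullbacks. A complement of $p_n|_{Y_n}$ in a trivial bundle has total Chern class $\prod_t(1-c_t)$, which is nonzero in degree $2j_n$. So such a complement has rank at least~$j_n$. Hence:
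\begin{equation}\label{Eq_Chern}
\mbox{if }p_n|_{Y_n}\precsim1_R\mbox{ over }C(Y_n),\mbox{ then }R\geq i_0l_n+j_n\geq(i_0+s)l_n .
\end{equation}

Let $0\leq s'<s$. Choose $n$ and a constant projection $e\in\Mi(A_n)$ whose rank $R$ satisfies $i_0+s'<R/l_n<i_0+s$. Every $\tau\in\QT(B)$ restricts to a tracial state on~$A_n$, so
\[
d_\tau(p)+s'=i_0+s'<\frac{R}{l_n}=d_\tau(e).
\]
Suppose that $p\precsim_Be$. Then $p_{n'}\precsim\Gamma_{n',n}(e)$ in $B_{n'}$ for some $n'>n$. Apply the homomorphism $B_{n'}\to C(Y_{n'},L(H_{n'}))$ which restricts functions to $Y_{n'}$ and sends $u_g$ to~$v_g^{(n')}$. Since $\Gamma_{n',n}(e)$ is constant of rank $Rl_{n'}/l_n<(i_0+s)l_{n'}$, this contradicts~(\ref{Eq_Chern}). So $B$ does not have $s'$-comparison, and $\rc(B)\geq s$.

The same argument in~$A$, using restriction to $\{1\}\times X_{n'}$ and with $i_n$ and $r$ in place of $j_n$ and~$s$, gives $\rc(A)\geq r$.
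\end{proof}

\section{Open problems}\label{Sec_Open}

Passing to direct limits in Theorem~\ref{T_Main} shows that a pointwise outer action of a countable locally finite group on an infinite-dimensional stably finite simple unital C*-algebra cannot increase the radius of comparison. The following case of the question in~\cite{AHS25} is not settled by our methods.

\begin{qst}
Let $\af$ be a pointwise outer action of $\Z$ on a stably finite simple unital C*-algebra~$A$. Is $\rc(C^*(\Z,A,\af))\leq\rc(A)$?
\end{qst}

If $\rc(A)<\infty$, this crossed product has finite stable rank by Lemma~\ref{L_tsr} and~\cite{Rie83}, so Theorem~\ref{T_Tracial} applies to it. What is missing is a substitute for Lemma~\ref{L_Index}.

\begin{qst}
Which triples $\big(\rc(A),\,\rc(\CGAa),\,\rc(A^{\af})\big)$ occur for pointwise outer actions of a given finite group on stably finite simple unital C*-algebras?
\end{qst}

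\begin{qst}
To what extent does Theorem~\ref{T_Index} remain true when $A$ has finite-dimensional representations?
\end{qst}

\end{document}
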